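\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definitions}{Definitions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\intr}{\operatorname{int}}

\title[Homologically arc-homogeneous ENRs]{An elementary proof of Bryant's
theorem on homologically arc-homogeneous ENRs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without sheaves or spectral sequences, of Bryant's
theorem that homologically arc-homogeneous Euclidean neighborhood retracts
are homology manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The Modified Bing--Borsuk Conjecture (compare \cite{BB}) predicts that
homogeneity forces a Euclidean neighborhood retract to be a homology
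manifold. Quinn proposed replacing homogeneity by a homological condition
along paths (see \cite[Problem~9.4]{Q}), and Bryant \cite{Bry} proved the
resulting statement. His proof, the only one we know of, has three parts.
He shows that the local homology sheaves are locally constant. He then shows
that their stalks are finitely generated, using mapping cylinder
neighborhoods \cite{M} and the Leray spectral sequence. Finally he applies a
sheaf-theoretic theorem of Bredon \cite{Bre}.

This note gives a proof that needs none of these three steps. Using
excision, the Mayer--Vietoris sequence and the K\"unneth formula, we show
directly that the local homology is $\Z$ in one degree and zero in all
others. Alexander duality and classical dimension theory enter only at the
end, to identify that degree with the dimension.

\section{Statement and proof of the theorem}

\begin{theorem}[Bryant]\label{T-main}
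Let $X$ be a homologically arc-homogeneous ENR. Then every
$n$--dimensional component of $X$ is a homology $n$--manifold.
\end{theorem}

Thus $X$ is a homology $n$--manifold if it is connected and
$n$--dimensional, or more generally if all its components have dimension
$n$. The hypothesis ``$n$--dimensional'' in \cite[Theorem~2.1]{Bry} has to
be read in this way, as the disjoint union of a line and a point shows.

\begin{definitions}
Homology is singular, with integer coefficients, and $I=[0,1]$. For $C$
closed in $Y$ we abbreviate $H_*(Y,Y-C)$ to $H_*(Y\mid C)$. We call $X$ a
\emph{homology $n$--manifold} if at every point $x$ the group
$H_k(X\mid x)$ is infinite cyclic for $k=n$ and zero otherwise. An
\emph{ENR} is a space that embeds in some $\R^N$ as a closed set onto which
an open neighborhood retracts. For a path $\alpha\colon I\to X$, write
$\Gamma(\alpha)=\{(\alpha(t),t):t\in I\}$. We call $X$ \emph{homologically
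arc-homogeneous} if, for all $\alpha$, the inclusion of $X$ as $X\times0$
induces an isomorphism
\begin{equation}\label{E-hyp}
H_*(X\mid\alpha(0))\longrightarrow H_*(X\times I\mid\Gamma(\alpha)).
\end{equation}
Reversing $\alpha$ gives the same statement for $X\times1$ and $\alpha(1)$.
\end{definitions}

Here is the plan. Let $A$ be a small neighborhood of $x\in X$ in $\R^N$,
and let $V=A\cap X$. A contraction of $V$ to $x$ moves the diagonal
$\Delta_V=\{(p,p):p\in V\}$ inside $A\times X$ to $V\times x$. The homology
of $A\times X$ at $\Delta_V$ is that of $V$, shifted in degree. Its homology
at $V\times x$ is a product with $H_*(X\mid x)$ as one factor.
Arc-homogeneity makes the two agree, and $H_0(V)\cong\Z$, for $V$ connected,
has no nontrivial tensor factorization.

The idea of determining local homology from a duality in which it appears
as the coefficients goes back to Bredon \cite[Chapter~V]{Bre}. In the same
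spirit, Land and Volpe \cite{LV} have recently shown by
$\infty$--categorical methods that the dualizing sheaf of a suitably locally
contractible compact space is invertible if it is locally constant. Our
treatment of the diagonal by the difference map $(p,y)\mapsto p-y$ is
familiar from Dold's work on ENRs \cite{Do}.

We use two textbook facts repeatedly.

\smallskip
\noindent\emph{Excision.} If $O$ and $O'$ are open subsets of a space and
$C\subseteq O\cap O'$ is closed in each, then the inclusions induce
isomorphisms
$H_*(O\mid C)\cong H_*(O\cap O'\mid C)\cong H_*(O'\mid C)$.

\smallskip
\noindent\emph{The K\"unneth formula} \cite[Theorem~5.3.10]{S}. For closed
sets $C\subseteq Y$ and $C'\subseteq Y'$, the cross product
$$\bigoplus_{i+j=k}H_i(Y\mid C)\otimes H_j(Y'\mid C')\longrightarrow
H_k(Y\times Y'\mid C\times C')$$
is natural and split injective. Its cokernel is the torsion group
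$$\bigoplus_{i+j=k-1}\Tor\bigl(H_i(Y\mid C),H_j(Y'\mid C')\bigr).$$
In particular, $H_{N+k}(\R^N\times Y\mid p\times C)\cong H_k(Y\mid C)$
naturally, for each $p\in\R^N$.

\smallskip
The first lemma will let us apply \eqref{E-hyp} to a whole family of paths
at once. Statements of this kind are known for microfibrations (compare
\cite{W} and \cite[Lemma~3.8]{AD}). We prove it by the bisection argument
used for the Jordan--Brouwer theorem \cite[Proposition~2B.1]{H}. For
$W\subseteq\R^N\times Z$ and $p\in\R^N$, put $W_p=\{z\in Z:(p,z)\in W\}$.

\begin{lemma}\label{L-fiber}
Let $Z$ be a space, and let $W'\subseteq W$ be open subsets of
$\R^N\times Z$ with bounded projection to $\R^N$. If $H_*(W_p,W'_p)=0$ for
every $p\in\R^N$, then $H_*(W,W')=0$.
\end{lemma}

\begin{proof}
By a \emph{box} we mean a product $Q\subseteq\R^N$ of $N$ compact intervals,
some of which may be points. The set $C(Q)=(W-W')\cap(Q\times Z)$ is closed
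in $W$. Put $G_*(Q)=H_*(W\mid C(Q))$. For a large box this is $H_*(W,W')$,
so it suffices to prove that $G_*(Q)=0$ for all $Q$. We use induction on
$\dim Q$.

If $Q$ is a point $p$, then $C(p)=p\times(W_p-W'_p)$ is a closed subset of
each of the open sets $W$ and $\R^N\times W_p$. By excision and the
K\"unneth formula,
$$G_k(p)\cong H_k(\R^N\times W_p\mid C(p))\cong H_{k-N}(W_p,W'_p)=0.$$

Now let $\dim Q>0$ and suppose $0\ne\eta\in G_k(Q)$. Cut $Q$ into boxes $Q'$
and $Q''$ by halving a longest side. In the Mayer--Vietoris sequence
$$G_{k+1}(Q'\cap Q'')\to G_k(Q)\to G_k(Q')\oplus G_k(Q'')$$
the first group is zero by induction, so $\eta$ survives in one of the
halves. Repeating this gives boxes $Q\supseteq Q_1\supseteq
Q_2\supseteq\cdots$, shrinking to a point $p$, such that $\eta$ has nonzero
image in every $G_k(Q_i)$.

Let $c$ be a chain representing $\eta$. Since $G_k(p)=0$, we can write
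$c=\partial b+c'$ with $b$ a chain in $W$ and $c'$ a chain in $W-C(p)$. The
latter set is the increasing union of the open sets $W-C(Q_i)$, so by
compactness $c'$ lies in one of them. Then $\eta$ maps to zero in that
$G_k(Q_i)$, a contradiction.
\end{proof}

For the rest of the proof, $X$ is homologically arc-homogeneous and closed
in $\R^N$, and $r$ is a retraction of an open neighborhood onto $X$. Fix
$x\in X$. Given a neighborhood $U$ of $x$ in $X$, the paths
$t\mapsto r((1-t)x+tp)$ contract some smaller neighborhood to $x$ within
$U$. In particular, components of open subsets of $X$ are open and path
connected.

\begin{lemma}\label{L-dual}
Let $B$ be a bounded open neighborhood of $x$ in $\R^N$ such that $B\cap X$
contracts to $x$ in $X$. For open sets $A\subseteq B$ and all $k\in\Z$ there
are isomorphisms
$$H_{N+k}\bigl(A\times X\mid(A\cap X)\times x\bigr)\cong H_k(A\cap X),$$
natural with respect to inclusions of the sets $A$.
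\end{lemma}

\begin{proof}
Write the contraction as a continuous family of paths $\alpha_p$ from $x$ to
$p$, for $p\in B\cap X$. Parametrize it so that $\alpha_p=x$ on
$I_0=[0,\frac13)$ and $\alpha_p=p$ on $I_1=(\frac23,1]$. Let $V=A\cap X$.
Since $V$ is closed in $A$, the set
$$D=\{(p,\alpha_p(t),t):p\in V,\ t\in I\}$$
is closed in $A\times X\times I$. Hence
$$W=(A\times X\times I)-D\quad\text{and}\quad
W^i=W\cap(A\times X\times I_i),\quad i=0,1,$$
are open in $\R^N\times(X\times I)$. Their fibers are
$$(W_p,W^i_p)=\begin{cases}
\bigl(X\times I-\Gamma(\alpha_p),\ (X-\alpha_p(i))\times I_i\bigr)
   &\text{if }p\in V,\\
(X\times I,\ X\times I_i)&\text{if }p\in A-V,\\
(\emptyset,\emptyset)&\text{if }p\notin A.
\end{cases}$$
All these pairs have zero homology, the first by arc-homogeneity and the
five lemma. So $H_*(W,W^i)=0$ by Lemma~\ref{L-fiber}. By the five lemma
again,
$$H_*(A\times X\times I_i,W^i)\to H_*(A\times X\times I,W)$$
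is an isomorphism. The part of $D$ over $I_0$ is $(V\times x)\times I_0$,
and the part over $I_1$ is $\Delta_V\times I_1$. The inclusions at levels
$0$ and $1$ therefore give
$$H_*(A\times X\mid V\times x)\cong H_*(A\times X\times I\mid D)
\cong H_*(A\times X\mid\Delta_V).$$
Next, $\Delta_V$ is closed in each of the open subsets $A\times X$ and
$\R^N\times V$ of $\R^N\times X$. Excision, the homeomorphism
$(p,y)\mapsto(p-y,y)$ of $\R^N\times V$, and the K\"unneth formula give
\begin{align*}
H_{N+k}(A\times X\mid\Delta_V)&\cong H_{N+k}(\R^N\times V\mid\Delta_V)\\
&\cong H_{N+k}(\R^N\times V\mid 0\times V)\cong H_k(V).
\end{align*}
The same paths $\alpha_p$ serve for all $A$, so every map used commutes with
the maps induced by an inclusion $A'\subseteq A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Choose $B$ as in Lemma~\ref{L-dual}. We may assume that $B\cap X$ is path
connected, by deleting from $B$ the components of $B\cap X$ that miss $x$;
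their union is closed in $B$. In the same way, choose an open neighborhood
$B'\subseteq B$ of $x$ such that $B'\cap X$ is path connected and contracts
to $x$ in $B\cap X$. For open $A\subseteq B$ and $q\in\Z$, put
$$M^q(A)=H_{N-q}(A\mid A\cap X),\qquad L_q=H_q(X\mid x).$$
Lemma~\ref{L-dual} and the K\"unneth formula give maps
\begin{equation}\label{E-key}
\bigoplus_q M^q(A)\otimes L_{q+k}\longrightarrow H_k(A\cap X)
\end{equation}
that are natural in $A$ and split injective, with torsion cokernel.

First take $k=0$ and $A=B'$ or $B$. The target is $\Z$, which has no nonzero
torsion summand, so \eqref{E-key} is an isomorphism. The map
$H_0(B'\cap X)\to H_0(B\cap X)$ is also an isomorphism. Since $\Z$ is
indecomposable, there is an integer $d$ such that
\begin{equation}\label{E-cyclic}
M^d(B')\otimes L_d\longrightarrow M^d(B)\otimes L_d
\end{equation}
is an isomorphism of infinite cyclic groups. For some $\ell\in L_d$ the
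homomorphism $m\mapsto m\otimes\ell$ on $M^d(B')$ is nonzero. Its image is
infinite cyclic, so $M^d(B')$ has a direct summand $\Z$. Hence $L_d$ is
isomorphic to a nonzero summand of $M^d(B')\otimes L_d\cong\Z$, and
$$L_d\cong\Z.$$
It now follows from \eqref{E-cyclic} that $M^d(B')\to M^d(B)$ is an
isomorphism of infinite cyclic groups.

Next take $k\ne0$. From \eqref{E-key} we get a commutative square
$$\xymatrix{
M^d(B')\otimes L_{d+k}\ar[r]\ar[d]_{\cong}&H_k(B'\cap X)\ar[d]^{0}\\
M^d(B)\otimes L_{d+k}\ar[r]&H_k(B\cap X)}$$
whose right-hand map is zero because $B'\cap X$ contracts in $B\cap X$. The
bottom map is thus both zero and injective. As $M^d(B)\cong\Z$, we conclude
that
$$L_{d+k}=0\quad\text{for all }k\ne0.$$

Let $X_0$ be the component of $X$ containing $x$. It is open and path
connected, and by \eqref{E-hyp} the two ends of a path have isomorphic local
homology. So $X_0$ is a homology $d$--manifold.

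It remains to check that $d=\dim X_0$. This is a routine consequence of
three classical results, in which $\check H^*_c$ denotes integral \v Cech
cohomology with compact supports.
\begin{itemize}
\item \emph{Alexander duality} \cite[Theorem~6.9.10]{S}. If $V$ is closed in
an open set $A\subseteq\R^N$, then
$\check H^q_c(V)\cong H_{N-q}(A\mid V)$.
\item \emph{Alexandroff's theorem} (\cite[Chapter~VIII]{HW},
\cite[Theorem~1.4]{Dr}). The dimension of a nonempty finite-dimensional
compact metric space $K$ is the largest $q$ such that
$\check H^q_c(O)\ne0$ for some open $O\subseteq K$.
\item \emph{The sum theorem} \cite[Chapter~III]{HW}. A separable metric
space that is a countable union of closed $d$--dimensional subsets is
$d$--dimensional.
\end{itemize}
Since $L_*$ is free, the Tor terms vanish and \eqref{E-key} becomes
$M^q(A)\cong H_{d-q}(A\cap X)$. By Alexander duality,
$$\check H^q_c(V)\cong H_{d-q}(V)\quad
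\text{for every open }V\subseteq B\cap X.$$
Let $K\subseteq B\cap X$ be a compact neighborhood of $x$ in $X$. Then
$\check H^d_c(\intr_X K)\ne0$. Every open subset of $K$ has the form
$V\cap K$ with $V$ as above, and the exact sequence
$$\check H^q_c(V)\to\check H^q_c(V\cap K)\to\check H^{q+1}_c(V-K)$$
shows that $\check H^q_c(V\cap K)=0$ for $q>d$. So $\dim K=d$. The same
argument applies at every point of $X_0$, with the same $d$, and countably
many of the resulting sets $K$ cover $X_0$. Hence $\dim X_0=d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} A.~Aumonier and R.~Das, \emph{Homological stability for the
space of hypersurfaces with marked points}, arXiv:2312.03355.

\bibitem{BB} R.\,H.~Bing and K.~Borsuk, \emph{Some remarks concerning
topologically homogeneous spaces}, Ann. of Math. (2) \textbf{81} (1965),
100--111.

\bibitem{Bre} G.\,E.~Bredon, \emph{Sheaf theory}, McGraw--Hill, 1967; second
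edition, Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{Bry} J.\,L.~Bryant, \emph{Homologically arc-homogeneous ENRs},
Geom. Topol. Monogr. \textbf{9} (2006), 1--6; arXiv:0903.3052.

\bibitem{Do} A.~Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{Dr} A.\,N.~Dranishnikov, \emph{Cohomological dimension theory of
compact metric spaces}, Topology Atlas Invited Contributions \textbf{6}
(2001), no.~3; arXiv:math/0501523.

\bibitem{H} A.~Hatcher, \emph{Algebraic topology}, Cambridge University
Press, 2002.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton
University Press, 1941.

\bibitem{LV} M.~Land and M.~Volpe, \emph{Homology manifolds via six functor
formalisms}, arXiv:2607.00236.

\bibitem{M} R.\,T.~Miller, \emph{Mapping cylinder neighborhoods of some
ANR's}, Ann. of Math. (2) \textbf{103} (1976), 417--427.

\bibitem{Q} F.~Quinn, \emph{Problems on homology manifolds}, Geom. Topol.
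Monogr. \textbf{9} (2006), 87--103; arXiv:math/0310277.

\bibitem{S} E.\,H.~Spanier, \emph{Algebraic topology}, McGraw--Hill, 1966.

\bibitem{W} M.~Weiss, \emph{What does the classifying space of a category
classify?}, Homology Homotopy Appl. \textbf{7} (2005), 185--195.

\end{thebibliography}

\end{document}
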